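\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Abundance without nefness]{Abundance theorem for semi-log canonical pairs without nefness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
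We prove an abundance theorem for semi-log canonical pairs whose log canonical divisors need not be nef: log pluricanonical sections dominate every semi-positive singular metric in the numerical class. In particular, the stable base locus and the Kodaira dimension have numerical descriptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All schemes are defined over $\C$, boundaries have rational coefficients, and the terminology for pairs is that of \cite{KM} and \cite{Ko3}. Our starting point is the following theorem of Gongyo.

\begin{thm}[{\cite[Theorem 1.5]{G}}]\label{gongyo}
If $(X,\Delta)$ is a projective semi-log canonical pair with $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\Q0$.
\end{thm}

\begin{defi}[Semi-log canonical]
Suppose that $X$ is reduced, $S_2$, of pure dimension $n$, and normal crossing in codimension one. Let $\Delta\ge0$ be a $\Q$-divisor with no component in $\operatorname{Sing}X$, such that $K_X+\Delta$ is $\Q$-Cartier. Write $K_{\bar X_i}+\Theta_i$ for its pull-back to a component $\bar X_i$ of the normalization. The pair $(X,\Delta)$ is \emph{semi-log canonical} (\emph{slc}) if all the pairs $(\bar X_i,\Theta_i)$ are lc.
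\end{defi}

The klt case of Theorem \ref{gongyo} is due to Nakayama and Ambro (\cite{N}, \cite{A}); for the lc case see also \cite{CKP} and \cite{Ka}. Fujino--Gongyo and Hacon--Xu later showed that semi-ampleness of $K_X+\Delta$ can be checked on the normalization (\cite{FG}, \cite{HX}). The existence of good minimal models for lc pairs was proved recently by OpenAI, and a second proof was given by Hu--Ji--Liu (\cite{O1}, \cite{HJL}). Thus $K_X+\Delta$ is now known to be semi-ample on every projective slc pair on which it is nef. In another direction, the torsion order in Theorem \ref{gongyo} is bounded in \cite{O2} and \cite{HLS}.

For lc pairs abundance says more. The equality $\kappa=\kappa_\sigma$ holds without nefness, because one can pass to a minimal model. For slc pairs the conjecture was formulated only in the nef case (see the discussion after \cite[Conjecture 1.4]{G}). Indeed, the minimal model program cannot always be run (\cite[Example 5.4]{Fj2}, \cite{AK}), and the canonical ring need not be finitely generated (\cite{Ko2}). The equality $\kappa=\kappa_\sigma$ itself fails for an irreducible slc surface (Example \ref{example}).

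In this paper we remove the nefness assumption. To do so, we measure positivity by functions on $X$ instead of by ample perturbations.

\begin{defi}[Weights]\label{weight}
Let $L$ be a $\Q$-line bundle on a reduced proper scheme $X$. A \emph{resolution} $\pi:W\to X$ is a disjoint union of resolutions of the components of $X$ by smooth projective varieties. A function $u:X(\C)\to[-\infty,\infty)$ is a \emph{weight} for $L$ if there are
\begin{itemize}
\item a resolution $\pi:W\to X$ and a nef $\R$-divisor $N$ on $W$,
\item a smooth closed real $(1,1)$-form $\theta$ in the class of $\pi^*L-N$,
\item a $\theta$-plurisubharmonic function $\varphi$ on $W$, which may be identically $-\infty$ on some components,
\end{itemize}
such that $\varphi-C\le u\circ\pi\le\varphi+C$ for some constant $C$.

Given a continuous hermitian metric $h$ on $L$, we call $u$ an \emph{exact weight} if $he^{-2u}$ is a semi-positive singular metric. By this we mean that its local potentials, pulled back to a resolution, are plurisubharmonic or identically $-\infty$.
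\end{defi}

The set of weights depends only on the numerical class of $L$. Here are the basic examples.
\begin{itemize}
\item[(W1)] If $L$ is nef, then $u=0$ is a weight.
\item[(W2)] If $L-L'$ is nef, for instance if $L'\equiv L$, then every exact weight for $L'$ is a weight for $L$. This applies to $\frac1{2m}\log\sum|s_i|^2$ with $s_i\in H^0(X,mL')$.
\item[(W3)] Let $\beta$ be the blow-up of an ideal $\mathfrak a\subset\OO_X$, with exceptional Cartier divisor $E$. If $\beta^*L-cE$ is nef for some $c>0$, then $c\log|\mathfrak a|$ is a weight. Here $|\mathfrak a|$ is defined by local generators and a partition of unity.
\end{itemize}
On a normal projective variety, a weight $u\not\equiv-\infty$ exists exactly when $L$ is pseudo-effective.

The sections of the multiples of $L$ define the extremal function
$$V_h(x)=\sup\Big\{\tfrac1m\log|s(x)|_h\ \Big|\ s\in H^0(X,mL),\ \sup_X|s|_h\le1\Big\},$$
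where $m$ runs over the positive integers for which $mL$ is a line bundle. The set $\{V_h=-\infty\}$ is the stable base locus $\bB(L)$. Our main theorem is the following.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a proper slc pair and $h$ a continuous hermitian metric on $K_X+\Delta$.
\begin{itemize}
\item[(1)] For every weight $u$ for $K_X+\Delta$, there is a constant $C$ such that $u\le V_h+C$ on $X$.
\item[(2)] Every exact weight $u\le0$ satisfies $u\le V_h$. Thus $V_h$ is the pointwise supremum of all such weights.
\end{itemize}
\end{thm}

In particular, we obtain a non-vanishing theorem at a prescribed point.

\begin{thm}\label{baselocus}
Let $(X,\Delta)$ be a proper slc pair and $x\in X$ a closed point. The following are equivalent.
\begin{itemize}
\item[(a)] $x\notin\bB(K_X+\Delta)$.
\item[(b)] Some $\Q$-line bundle $L\equiv K_X+\Delta$ has a semi-positive singular metric whose potential is finite at $x$.
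\item[(c)] There are an ideal $\mathfrak a$ with $\mathfrak a_x=\OO_{X,x}$ and a number $c>0$ such that $\beta^*(K_X+\Delta)-cE$ is nef on the blow-up of $\mathfrak a$.
\item[(d)] Some weight for $K_X+\Delta$ is finite at $x$.
\end{itemize}
\end{thm}

The case $\mathfrak a=\OO_X$ is abundance for nef $K_X+\Delta$, which contains Theorem \ref{gongyo}. We also prove the equality $\kappa=\nu$ along every subvariety of $X$, where $\nu$ is defined by weights (Theorem \ref{kappanu}). This extends to slc pairs the numerical character of effectivity proved for lc pairs in \cite{CKP} (Corollary \ref{ckp}).

The proof uses Fujino's method of admissible sections (\cite{Fj1}), as do \cite{G} and \cite{FG}. That method needs crepant minimal models on the two sides of the conductor. Without nefness the minimal models of the components do not have this property. We therefore let the weight choose the models. To a function field with a semi-positive density we attach the smallest log canonical ring, with coefficients in a fixed DCC set, that allows the poles of the density. In Section \ref{lc} we show, using the DCC for volumes, that this ring comes from a single good minimal model. The ring is intrinsic, so it is the same on both sides of the conductor. On a boundary divisor it is contained in the ring given by adjunction, and this inclusion is enough for extending sections.

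Section \ref{rep} treats the automorphisms of these rings and the estimates that we need. Theorem \ref{main} is proved in Section \ref{slc}, and its consequences in Section \ref{appl}. The only unpublished result that we use is the existence of good minimal models (Theorem \ref{gmm}), and only in dimensions at most $\dim X$.

\section{Preliminaries}

We fix notation and state the results on which the proof relies.

Let $F$ be a function field of dimension $d$. A \emph{model} of $F$ is a normal proper variety with function field $F$. A \emph{form of degree $m$} is an element of $(\bigwedge^d\Omega_{F/\C})^{\otimes m}$. The canonical divisors of all models are defined by one form of degree one. For a $\Q$-divisor $B$ on a model $Y$, let $R_m(Y,B)$ consist of zero and the forms $t$ of degree $m$ with $\Div t+mB\ge0$. Put $R(Y,B)=\bigoplus_{m\ge0}R_m(Y,B)$. Crepant birational pairs have the same ring.

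If $m$ is even and $E$ is a prime divisor over $F$ with $\ord_Et\ge-m$, then the Poincar\'e residue $\Res_Et$ is a form of degree $m$ on $\C(E)$. It is zero exactly when $\ord_Et>-m$.

We fix a positive integer $r$ and put
$$\Lambda=\Big\{1-\frac a{rl}\ \Big|\ a,l\in\mathbb Z,\ 0\le a\le r,\ l\ge1\Big\}.$$
This set satisfies the descending chain condition (DCC) and contains $\frac1r\mathbb Z\cap[0,1]$.

\begin{lem}\label{lambda}
\textup{(1)} Let $(Y,B)$ be a $\Q$-factorial dlt pair with coefficients in $\Lambda$. Then the different on each component of $\lfloor B\rfloor$ has coefficients in $\Lambda$.

\textup{(2)} If $b\in\Lambda\setminus\{1\}$ and $r\mid m$, then $\lceil(m-1)b\rceil\le mb$.
\end{lem}

\begin{proof}
A coefficient of the different has the form $1-(1-\beta)/l$, where $l\ge1$ is an integer and $\beta\le1$ is a sum of elements of $\Lambda$. An element of $\Lambda\setminus\frac1r\mathbb Z$ is at least $1/2$. So either $\beta=1$, or at most one summand lies outside $\frac1r\mathbb Z$. In both cases $\beta\in\Lambda$, and (1) follows. For (2), write $b=1-a/(rl)$. Then $mb\in\frac1l\mathbb Z$, so $mb-\lfloor mb\rfloor\le1-1/l\le b$.
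\end{proof}

\begin{thm}[{\cite[Theorem 11.1]{O1}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(W,B)$ be a projective $\Q$-factorial dlt pair and $W\to U$ a morphism to a projective variety. If $K_W+B$ is pseudo-effective over $U$, then some $(K_W+B)$-MMP over $U$ ends with a pair whose log canonical divisor is semi-ample over $U$.
\end{thm}

The relative form is the one in \cite{HJL}. That an MMP with scaling reaches a minimal model, once one exists, is \cite[Theorem 1.9]{B1}.

\begin{thm}\label{volume}
\textup{(1) (\cite[Theorem 1.3]{HMX})} The volumes $\vol(K_Y+B)$ of projective lc pairs of fixed dimension with coefficients in $\Lambda$ satisfy the DCC.

\textup{(2) (\cite[Theorem A]{FKL})} Let $D$ be a nef and big $\Q$-divisor on a smooth projective variety. If $D'\le D$ and $\vol(D')=\vol(D)$, then $D'=D$.
\end{thm}

The next statement is a special case of the boundedness of complements.

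\begin{thm}[{\cite[Theorem 1.7]{B2}}]\label{complement}
For each $n$ there is a positive multiple $m_0$ of $2r$ with the following property. Let $(Y,B)$ be a projective lc pair of dimension at most $n$ over an algebraically closed field of characteristic zero. If $Y$ is of Fano type, $B$ has coefficients in $\Lambda$, and $K_Y+B\equiv0$, then $m_0(K_Y+B)\sim0$.
\end{thm}

\begin{thm}[{\cite[Corollary 10.15]{Ko1}}]\label{kollar}
Let $q:W\to Z$ be a surjective morphism from a smooth projective variety to a normal projective variety. Let $M\sim_\Q q^*H$ be a $\Q$-divisor whose fractional part has simple normal crossing support. Then $R^jq_*\OO_W(K_W+\lceil M\rceil)$ is torsion-free for all $j$. If $H$ is ample, these sheaves have no higher cohomology.
\end{thm}

We write psh for plurisubharmonic and normalize $dd^c\log|z|=\delta_0$. The generic Lelong number of a quasi-psh function $\varphi$ along a prime divisor $E$ is denoted by $\mult_E\varphi$. We use the following facts on projective manifolds.
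\begin{itemize}
\item[(P1)] If $\varphi$ is quasi-psh, $\varphi'$ is upper semi-continuous, and $\varphi\le\varphi'$ almost everywhere, then $\varphi\le\varphi'$ everywhere.
\item[(P2)] (Siu) If $T=\theta+dd^c\varphi\ge0$, then $T-(\mult_E\varphi)[E]$ is positive, and its Lelong number at a very general point of $E$ is zero.
\item[(P3)] If a closed positive $(1,1)$-current has Lelong number zero at some point of an irreducible curve, then its class has non-negative degree on that curve. This follows from Demailly's regularization \cite{D}.
\item[(P4)] An $\omega_{FS}$-psh function on a subvariety of $\PP^k$ extends to one on $\PP^k$ (\cite[Theorem B]{CGZ}). On $\PP^k$, such a function is a decreasing limit of smooth ones, and a smooth one is a uniform limit of functions $\frac1j\log\max_i|P_i|_{FS}$, where the $P_i$ are finitely many homogeneous polynomials of degree $j$ without common zeros.
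\end{itemize}

\section{Log canonical case}\label{lc}

In this section we attach a good minimal model to a semi-positive density.

A \emph{density} on a function field $F$ of dimension $d$ is a function $\rho:\bigwedge^dT_U\to[0,\infty)$ with $\rho(a\xi)=|a|\rho(\xi)$. Here $U$ is a smooth variety with function field $F$, which we may shrink when comparing densities. A form $t$ of degree $m$ gives the density $|t|^{1/m}$. A continuous metric $h$ on a $\Q$-line bundle $K_W+\Gamma$ gives a density $\rho_h$, characterized by
$$|t|^{1/m}=e^{\lambda_h(t)}\rho_h,\qquad\text{where }\lambda_h(t)=\tfrac1m\log|t|_h.$$
If $h'$ is a metric on $K_W+\Gamma'$, then
\begin{equation}\label{change}
\lambda_{h'}(t)=\lambda_h(t)+\ell,\qquad\ell=\log(\rho_h/\rho_{h'}),
\end{equation}
and $\ell$ is the logarithm of the norm of the canonical section of $\Gamma'-\Gamma$.

\begin{defi}\label{field}
A \emph{presentation} $(W,\Gamma,h,\varphi)$ on $F$ consists of
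\begin{itemize}
\item a smooth projective model $W$ and a $\Q$-divisor $\Gamma$ with simple normal crossing support and coefficients at most one,
\item a smooth metric $h$ on $K_W+\Gamma$,
\item a $\theta$-psh function $\varphi\not\equiv-\infty$, where $\theta$ represents $K_W+\Gamma-N$ for some nef $\R$-divisor $N$.
\end{itemize}
Its density is $\mu=e^\varphi\rho_h$. It is \emph{exact} if $N=0$ and $\theta$ is the curvature form $c_1(h)$.

A \emph{weighted field} is a pair $\cF=(F,\mu)$, where $\mu$ is the density of a presentation. We use this notion in two modes. In the \emph{coarse mode} we identify $\mu$ and $\mu'$ if $C^{-1}\mu\le\mu'\le C\mu$ for some $C$. In the \emph{exact mode} we allow only exact presentations and make no identification. An \emph{isomorphism} is a $\C$-isomorphism of fields preserving $\mu$ in the sense of the chosen mode.
\end{defi}

The two modes will give the two parts of Theorem \ref{main}. Statements apply to both unless we say otherwise. A presentation pulls back crepantly to any higher log resolution, and we do this freely.

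Let $E$ be a prime divisor over $F$, and take a presentation on which $E$ appears and $\Gamma+E$ has simple normal crossing support. The \emph{pole order} of $\mu$ along $E$ is
$$p(E)=\operatorname{coeff}_E\Gamma-\mult_E\varphi\le1.$$
By \eqref{change} it does not depend on the presentation. We call $E$ \emph{essential} if $\operatorname{coeff}_E\Gamma=1$ and $\varphi|_E\not\equiv-\infty$. In this case the restriction
$$\big(E,(\Gamma-E)|_E,h|_E,\varphi|_E\big)$$
is a presentation. It defines the \emph{residue} $\cF_E=(\C(E),\mu_E)$.

These notions are also independent of the presentation. Indeed, take a form $t$ of even degree $m$ with $\ord_Et=-m$. The function $\psi=\log(\mu/|t|^{1/m})$ extends as a quasi-psh function across a general point of $E$. The divisor $E$ is essential if and only if $\psi|_E\not\equiv-\infty$, and then $\mu_E=e^{\psi|_E}|\Res_Et|^{1/m}$. Now apply (P1).

\begin{defi}
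Let $b(E)$ be the least element of $\Lambda$ that is at least $p(E)$. Let $R_m(\cF)$ be the space of forms $t$ of degree $m$ such that $\ord_Et\ge-mb(E)$ for every prime divisor $E$ over $F$. We put $R(\cF)=\bigoplus_{m\ge0}R_m(\cF)$.
\end{defi}

Isomorphisms of weighted fields preserve these rings. The ring $R(\cF)$ is an intersection of infinitely many log canonical rings. The following theorem shows that the intersection stabilizes.

\begin{thm}\label{model}
For every weighted field $\cF$ there is a projective $\Q$-factorial dlt pair $(Y,B)$, with function field $F$ and coefficients in $\Lambda$, such that
\begin{itemize}
\item[(i)] $K_Y+B$ is semi-ample and $R(Y,B)=R(\cF)$;
\item[(ii)] $\cF$ has a presentation whose pair $(W,\Gamma)$ is a crepant log resolution of $(Y,B)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $d\ge1$. Fix a presentation on a model $W_0$, and consider the models $W\to W_0$ to which it pulls back. Put $B_W=\sum_{E\subset W}b(E)E$. This divisor is supported on the crepant boundary, so $(W,B_W)$ is log smooth and lc. Let $A$ be $2d+1$ times a very ample divisor on $W_0$; we use the same letter for its pull-backs. Adding a general member of $|A|$ to the boundary and using Theorem \ref{volume}(1), we can choose $W$ so that $\vol(K_W+B_W+A)$ is minimal.

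We claim that $R(W',B_{W'})=R(W,B_W)$ for every higher model $W'\to W$ of this kind. Take minimal models $Y_1$ and $Y_1'$ of $(W,B_W)$ and $(W',B_{W'})$ over $W_0$. Let $P$ and $P'$ be the pull-backs of their log canonical divisors to a common resolution. The push-forward of $P'$ to $W'$ is at most $K_{W'}+B_{W'}$, and $B_{W'}$ pushes forward to $B_W$. Hence the push-forward of $P-P'$ to $Y_1$ is effective. As $P'$ is nef over $W_0$, the negativity lemma gives $P'\le P$. The bound $2d$ for the lengths of extremal rays on $Y_1$ shows that $P+A$ is nef and big. By the choice of $W$,
$$\vol(P'+A)=\vol(K_{W'}+B_{W'}+A)\ge\vol(K_W+B_W+A)=\vol(P+A).$$
So $P'=P$ by Theorem \ref{volume}(2), and the claim follows. Every prime divisor over $F$ appears on some $W'$. Therefore $R(\cF)=R(W,B_W)$.

Write $(W,\Gamma,h,\varphi)$ for the pulled-back presentation and $T=\theta+dd^c\varphi$. The current $T+[B_W-\Gamma]$ is positive by (P2), and its class is $K_W+B_W-N$. Hence $K_W+B_W$ is pseudo-effective. Theorem \ref{gmm} gives a pair $(Y,B)$ satisfying (i), with $\operatorname{coeff}_EB=b(E)$ for all prime divisors $E\subset Y$.

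For (ii), enlarge $W$ so that it is also a log resolution of $(Y,B)$, and let $\Gamma^0$ be the crepant boundary of $(Y,B)$ on it. Let $\Sigma$ be the finite set of prime divisors that are exceptional over $Y$ or occur in $\Gamma$ or $\Gamma^0$. Put
$$D=\Gamma^0-\sum_{E\in\Sigma}p(E)E,\qquad T'=T-\sum_{E\in\Sigma}(\mult_E\varphi)[E]\ge0.$$
The push-forward of $D$ to $Y$ is effective, and $-D\equiv N+\{T'\}$ over $Y$. By (P2) and (P3), this class has non-negative degree on every curve through a very general point of any $E\in\Sigma$. The general negativity lemma \cite[Lemma 3.3]{B1}, which requires non-negativity only on very general contracted curves in the negative components, gives $D\ge0$.

Thus $T+[\Gamma^0-\Gamma]=T'+[D]$ is positive. For any smooth metric $h^0$ on $K_W+\Gamma^0$, it follows that $\varphi+\log(\rho_h/\rho_{h^0})$ extends to a $(\theta+c_1(h^0)-c_1(h))$-psh function $\varphi^0$. The presentation $(W,\Gamma^0,h^0,\varphi^0)$ has the same density as the original one, and it is exact if the original one is.
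\end{proof}

We call a presentation as in (ii) \emph{minimal} if in addition $\rho_h=(\sum|\sigma_i|^2)^{1/2l}$ for some $\sigma_i\in R_l(\cF)$ generating a Cartier multiple $l(K_Y+B)$. The proof shows that this can be arranged. For a minimal presentation we write
$$f:W\to Z=\operatorname{Proj}R(\cF),\qquad S=\Gamma^{=1}.$$
The fibres of $f$ are connected, and $\lambda_h(t)$ is constant on them for every $t\in R_m(\cF)$.

We call a presentation \emph{standard} if its pair is crepant birational to a proper pair with coefficients in $\Lambda$.

\begin{lem}\label{compare}
\textup{(1)} If $(W',\Gamma',h',\varphi')$ is a standard presentation of $\cF$, then $R(\cF)\subset R(W',\Gamma')$. If $(W,\Gamma,h,\varphi)$ is a minimal one, then $\Gamma\le\Gamma'$ after crepant pull-back to a common resolution.

\textup{(2)} The restriction of a minimal presentation to an essential component $E$ of $S$ is a standard presentation of $\cF_E$.
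\end{lem}

\begin{proof}
Let $(Y',B')$ be crepant to $(W',\Gamma')$, with coefficients in $\Lambda$. For a prime divisor $E\subset Y'$ we have $p(E)\le\operatorname{coeff}_EB'$, hence $b(E)\le\operatorname{coeff}_EB'$. This gives the inclusion. The inequality follows because $K_W+\Gamma$ is semi-ample. For (2), take a $\Q$-factorial dlt blow-up of $(Y,B)$ on which $E$ appears, and apply Lemma \ref{lambda}(1).
\end{proof}

We also need a uniform maximum principle.

\begin{lem}\label{max}
For a minimal presentation there is a constant $C$ such that $\varphi(w)\le\varphi(w')+C$ whenever $f(w)=f(w')$. In the exact mode we can take $C=0$.
\end{lem}

\begin{proof}
Let $Q$ be a connected projective manifold mapping into a fibre of $f$, with $\varphi|_Q\not\equiv-\infty$. The positive current $(\theta+dd^c\varphi)|_Q$ has class $-N|_Q$, and $N$ is nef. Hence
\begin{equation}\label{flat}
(\theta+dd^c\varphi)|_Q=0,\qquad N|_Q\equiv0.
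\end{equation}
In particular $\varphi|_Q$ is smooth. As the fibres of $f$ are connected, $\varphi$ is either finite everywhere or identically $-\infty$ on each of them. In the exact mode $\theta|_Q=0$, so $\varphi|_Q$ is constant and we are done.

In the coarse mode we use noetherian induction. It suffices to find a bound over a dense open subset of each closed subvariety $Z_1\subset Z$. Let $W_1$ be a resolution of a component of $f^{-1}(Z_1)$ dominating $Z_1$, and let $g:W_1\to Z_2$ be the Stein factorization of $W_1\to Z_1$. Choose a smooth dense open $U\subset Z_2$ over which $g$ is smooth. Over a dense open subset of $Z_1$, each fibre of $f$ is covered by the images of a bounded number of fibres of these finitely many maps $g^{-1}(U)\to U$. So it suffices to bound the oscillation of $\varphi$ on those fibres $Q$ of $g^{-1}(U)\to U$ on which it is finite. We may assume that there is such a fibre and that $\dim Q>0$. Then $N$ is numerically trivial on all fibres over $U$, by \eqref{flat}.

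Let $P$ be a smooth projective compactification of $g^{-1}(U)\times_Ug^{-1}(U)$ to which the projections $p_1,p_2$ to $W_1$ extend. We claim that $p_1^*N\equiv p_2^*N$. Let $J$ be the normalization of a curve in $P$ meeting the open part; such curves span $N_1(P)$. The projections give two sections of $W_1\times_{Z_2}J\to J$. Join them by a smooth geometrically connected curve in the generic fibre. This gives a smooth projective surface, fibred over $J$ and mapping to $W_1$, that contains both sections. On this surface $N$ is nef and has degree zero on a fibre. By the Hodge index theorem it is numerically a multiple of a fibre. So it has the same degree on the two sections, which proves the claim.

Since $K_W+\Gamma$ comes from $Z$, we get $p_1^*\theta-p_2^*\theta=dd^c\beta$ for a smooth function $\beta$ on $P$. By \eqref{flat}, the function $\varphi(x)-\varphi(y)+\beta(x,y)$ is constant on $Q\times Q$. Evaluating on the diagonal, we find $|\varphi(x)-\varphi(y)|\le2\sup_P|\beta|$.
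\end{proof}

\section{$B$-pluricanonical representations and invariant forms}\label{rep}

Throughout this section $\cF$ is a weighted field with a minimal presentation $(W,\Gamma,h,\varphi)$, and $G$ is its automorphism group. We use the following theorem of Fujino--Gongyo; see also \cite{HX}.

\begin{thm}[{\cite[Theorem 1.1]{FG}}]\label{finite}
Let $(Y,B)$ be a projective lc pair with $K_Y+B$ semi-ample and $m(K_Y+B)$ Cartier. Then the group of $B$-birational, that is, crepant birational, self-maps of $(Y,B)$ acts on $R_m(Y,B)$ through a finite group.
\end{thm}

\begin{lem}\label{group}
The group $G$ acts on $R(\cF)$, and hence on $Z$, through a finite group, and it preserves $f(S)$. If $w\in W$ and $f(w)\notin f(S)$, then some $G$-invariant section of a Cartier multiple of $K_W+\Gamma$ vanishes on $S$ but not at $w$.
\end{lem}

\begin{proof}
By semi-ampleness, the coefficient of a divisor $E$ in the crepant boundary of $(Y,B)$ is the maximum of $-\ord_E(t)/m$ over all $m>0$ and $0\ne t\in R_m(\cF)$. So the elements of $G$ are $B$-birational maps of $(Y,B)$. A subgroup acting trivially on $R_{km}(\cF)$ multiplies each element of $R_m(\cF)$ by a $k$-th root of unity, so it acts on $R_m(\cF)$ by such scalars. By Theorem \ref{finite}, $G$ thus has finite image in every degree. As $R(\cF)$ is finitely generated, the first assertion follows.

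The set $f(S)$ is the union of the images of the centres of all lc places, so it is invariant. For the last assertion, take a section on $Z$ that vanishes on $f(S)$ and at no point of the orbit of $f(w)$, and multiply its conjugates.
\end{proof}

The centre on $W$ of every lc place lies in $S$. Hence, for even and sufficiently divisible $m$,
\begin{equation}\label{cusp}
t\in R_m(\cF),\ \ t|_S=0\quad\Longrightarrow\quad\Res_Et=0\ \text{ for all $E$ over $F$}.
\end{equation}

An \emph{invariant Fubini--Study density} is a density $\chi=\max_i|\sigma_i|^{1/l}$, where finitely many forms $\sigma_i\in R_l(\cF)^G$ generate the Cartier divisor $l(K_Y+B)$. Such densities exist, since $R_l(\cF)^G$ embeds $Z/G$ for sufficiently divisible $l$. Replacing the $\sigma_i$ by powers, we can make $l$ as divisible as we like. For $t\in R_m(\cF)$, the ratio $|t|^{1/m}/\chi$ is a continuous function on $W$ pulled back from $Z$.

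The next lemma is an invariant form of the extension theorems of Zhang and Bost (\cite{Z}, \cite{Bo}). The proof follows Bost's method.

\begin{lem}\label{estimate}
Let $\chi$ be an invariant Fubini--Study density and $0<c<c'$. Suppose that $t\in R_m(\cF)^G$ satisfies $|t|^{1/m}/\chi\le c$ on $S$. Then for all sufficiently large and divisible $k$ there is $t'\in R_{km}(\cF)^G$ with $t'|_S=t^k|_S$ and $|t'|^{1/km}\le c'\chi$.
\end{lem}

\begin{proof}
We may assume $S\neq0$. Let $\hat Z=\operatorname{Spec}\bigoplus_jR_{jlm}(\cF)$, and let $\hat S\subset\hat Z$ be the reduced cone over $f(S)$. The functions $\sigma_i^m$ define a finite map from $\hat Z$ to an affine space. So the sets $\Omega_a=\{\max_i|\sigma_i^m|<a\}$ are Stein, relatively compact and $G$-invariant.

Fix $a>1$. By Cartan's Theorem B, the map of Fr\'echet spaces $\OO(\Omega_a)\to\OO(\Omega_a\cap\hat S)$ is surjective, hence open. So there is a constant $C_a$ such that every bounded holomorphic function on $\Omega_a\cap\hat S$ has an extension whose supremum on $\overline\Omega_1$ is at most $C_a$ times the original supremum. Apply this to $t^{jl}$, which has degree $j$ and is bounded by $(c^{lm}a)^j$ on $\Omega_a\cap\hat S$. Take the degree $j$ part of the extension by integrating over the circle action, and then average over $G$. Neither operation increases the supremum on $\overline\Omega_1$. We obtain $t'\in R_{jlm}(\cF)^G$ that agrees with $t^{jl}$ on $S$ and satisfies
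$$|t'|\le C_a(c^{lm}a)^j\chi^{jlm}.$$
Choose $a$ close to one and then $j$ large.
\end{proof}

\begin{lem}\label{approx}
In the exact mode, let $(W_o,\Gamma_o)$ be the pairs of finitely many standard presentations of $\cF$. Let $\rho_o$ be the density of a continuous metric on $K_{W_o}+\Gamma_o$, with $\mu\le\rho_o$. Then for each $\epsilon>0$ there is an invariant Fubini--Study density $\chi$ with $\mu\le\chi\le e^\epsilon\rho_o$ for all $o$.
\end{lem}

\begin{proof}
Embed $Z/G$ in a projective space by $R_l(\cF)^G$, and take $h$ to be the induced metric. The function $\varphi$ is constant on the fibres of $f$ by Lemma \ref{max}. Both $\mu$ and $\rho_h$ are $G$-invariant. So over a dense Zariski open subset of $Z/G$ where $W\to Z/G$ is smooth, $\varphi$ is the pull-back of an $\omega_{FS}/l$-psh function $\psi$. Since $\psi$ is bounded above and $Z/G$ is normal, it extends to such a function on $Z/G$. Its pull-back equals $\varphi$ everywhere by (P1).

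By Lemma \ref{compare}(1), $v=\min_o\log(\rho_o/\rho_h)$ is a continuous function with values in $(-\infty,+\infty]$ on a common resolution. We have $\varphi\le v$ by (P1). Let $\psi_j$ be smooth functions decreasing to $\psi$, as in (P4). By compactness, the pull-back of $\psi_j$ is less than $v+\epsilon/2$ for large $j$. Approximating $\psi_j+\epsilon/4$ within $\epsilon/4$ as in (P4) gives $\chi$.
\end{proof}

\section{Semi-log canonical case}\label{slc}

We now prove Theorem \ref{main}. Fix $n$, and let $m_0$ be as in Theorem \ref{complement}. The following is a version of \cite[Definition 4.1]{Fj1} for weighted fields.

\begin{defi}
Let $m$ be a positive multiple of $m_0$ and let $d\le n$. An \emph{admissible system} of degree $m$ and level $d$ assigns a form $s_\cF\in R_m(\cF)$ to each weighted field $\cF$ of dimension at most $d$, so that
\begin{itemize}
\item every isomorphism $\cF\simeq\cG$ carries $s_\cF$ to $s_\cG$;
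\item for every prime divisor $E$ over $F$, we have $\Res_Es_\cF=s_{\cF_E}$ if $E$ is essential, and $\Res_Es_\cF=0$ otherwise.
\end{itemize}
\end{defi}

Powers and scalar multiples of admissible systems are admissible.

\begin{thm}\label{extend}
For $1\le d\le n$, every admissible system of level $d-1$ extends to one of level $d$ and of the same degree.
\end{thm}

\begin{proof}
Let $s$ be the given system, of degree $m$, and let $\cF$ have dimension $d$. Put $s_E=s_{\cF_E}$ for essential $E$, and $s_E=0$ for the other prime divisors over $F$. It suffices to find $t\in R_m(\cF)$ with $\Res_Et=s_E$ for all $E$. Indeed, these forms then make up a non-empty affine space preserved by the automorphism group of $\cF$. By Lemma \ref{group}, averaging gives an invariant one. We do this for one member of each isomorphism class and transport the result.

Take a minimal presentation $(W,\Gamma,h,\varphi)$, with associated pair $(Y,B)$. Put $M=K_W+\Gamma$, and let $S_j$ be the components of $S$.

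\setcounter{step}{0}
\begin{step}\label{glue}
The forms $s_{S_j}$ define a section $s_S$ of $\OO_W(\lfloor mM\rfloor)|_S$.
\end{step}

By Lemma \ref{compare}, $s_{S_j}$ is a section of $\OO_W(\lfloor mM\rfloor)|_{S_j}$. Let $Q$ be a component of $S_j\cap S_k$. Since $m$ is even, the restrictions of the two sections to $Q$ are $\Res_Qs_{S_j}$ and $\Res_Qs_{S_k}$, with no ambiguity of sign. If $\varphi|_Q\equiv-\infty$, both are zero. Otherwise $S_j$ and $S_k$ are essential, and $Q$ is essential for both residues. The two iterated residues are the same weighted field, so the restrictions agree by admissibility. As $S$ is a simple normal crossing divisor, the sections glue.

\medskip
Consider the integral divisor
$$D=K_W+S+\lceil(m-1)M\rceil=mK_W+S+\lceil(m-1)\Gamma\rceil.$$
The divisor $D-\lfloor mM\rfloor$ is effective and contains no $S_j$. So we may regard $s_S$ as a section of $\OO_S(D)$. By Lemma \ref{lambda}(2), the push-forward of $D$ to $Y$ is at most $m(K_Y+B)$. Hence $H^0(W,D)=R_m(\cF)$.

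\begin{step}\label{generic}
After enlarging $W$, there is a contraction $q:W\to Z'$ over $Z$ such that $H^1(Z',q_*\OO_W(D-S))=0$ and $s_S$ lifts to a section of $D$ over the generic point $\eta$ of $Z'$.
\end{step}

If $S$ does not dominate $Z$, take $q=f$ and apply Theorem \ref{kollar}.

Suppose that $S$ dominates $Z$. Then so does $\lfloor B\rfloor$. As in \cite[Proposition 2.1]{Fj1} and \cite{G}, we run a $(K_Y+B-\delta\lfloor B\rfloor)$-MMP over $Z$ for a small rational $\delta>0$. By \cite[Corollary 1.3.3]{BCHM} it ends with a Mori fibre space $Y'\to Z'$. The resulting pair $(Y',B')$ is crepant to $(Y,B)$ and has coefficients in $\Lambda$. Since $(Y',B'-\delta\lfloor B'\rfloor)$ is klt, the non-klt locus of $(Y',B')$ is $\lfloor B'\rfloor$. This divisor is ample over $Z'$. Enlarge $W$ so that it dominates $Y'$, and let $q:W\to Z'$ be the induced map.

Theorem \ref{complement}, applied to $(Y'_{\bar\eta},B'_{\bar\eta})$, gives a form $\omega$ of degree $m$ on $F$ such that $\Div\omega+m\Gamma$ is vertical over $Z'$. Pushing forward to $Y'$ and using Lemma \ref{lambda}(2), we get $H^0(W_\eta,D)=\C(Z')\,\omega$. As a section of $D$, the form $\omega$ does not vanish along the components of $S_\eta\ne\emptyset$. Thus $q_*\OO_W(D-S)=0$.

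It remains to show that the regular function $c=s_S/\omega$ on $S_\eta$ belongs to $\C(Z')$. This is clear if $S_{\bar\eta}$ is connected, so assume that it is not. The map $S\to\lfloor B'\rfloor$ is surjective with connected fibres, by the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}. So the ample divisor $\lfloor B'\rfloor_{\bar\eta}$ is disconnected. Therefore $Y'_{\bar\eta}$ is a curve, and
$$(W_{\bar\eta},\Gamma_{\bar\eta})\simeq(\PP^1,0+\infty).$$
Let $\iota$ be the involution of the \'etale double cover $S_\eta\to\eta$. The residues of $dz/z$ at $0$ and $\infty$ differ by a sign, so $\iota$ preserves the residue of $\omega$. It then preserves the residue of any non-zero $\sigma\in R_{km}(\cF)$, because $\sigma\in\C(Z')\,\omega^k$. The function $\lambda_h(\sigma)$ comes from $Z$, and $\iota$ commutes with $f$. Hence $\iota$ preserves the density of $h|_S$. By Lemma \ref{max}, the horizontal components of $S$ are essential, and $\iota$ preserves $\varphi|_S$ up to a bounded error, which is zero in the exact mode. So $\iota$ is an isomorphism between the residues of $\cF$ along these components. By admissibility it preserves $s_S$. Thus it preserves $c$, and $c\in\C(Z')$.

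\begin{step}
There is $t\in R_m(\cF)$ with $\Res_Et=s_E$ for all $E$ over $F$.
\end{step}

The obstruction to lifting $s_S$ lies in $H^1(W,D-S)$. By Step \ref{generic}, this group embeds in $H^0(Z',R^1q_*\OO_W(D-S))$, and the obstruction vanishes at $\eta$. The sheaf is torsion-free by Theorem \ref{kollar}. So $s_S=t|_S$ for some $t\in R_m(\cF)$.

If $E$ is not an lc place of $(W,\Gamma)$, then $\Res_Et=0=s_E$. If it is, take a higher log resolution $\alpha:W'\to W$ on which $E$ appears, and let $S'$ be the coefficient one part of the crepant boundary. Step \ref{glue} gives a section $s_{S'}$. The difference $s_{S'}-t|_{S'}$ vanishes on the strict transform of $S$. The centre $\alpha(E)$ is a stratum of $S$, and $\Gamma=S$ near its general point. Over this neighbourhood the difference is a section of a line bundle pulled back from $W$. The fibres of $S'\to S$ are connected and meet the strict transform of $S$. So the difference vanishes on these fibres, and $\Res_Et=s_E$.
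\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=\dim X$ and choose $r$ so that $r\Delta$ is integral. We prove (1) in the coarse mode and (2) in the exact mode. Fix $\epsilon>0$.

We may assume that the resolution $\pi:\coprod W_i\to X$ in Definition \ref{weight} consists of log resolutions of the $(\bar X_i,\Theta_i)$. Let $\Gamma_i$ be the crepant boundary, and let $\rho_i$ be the density of $\pi^*h$ on $W_i$. Choose a smooth metric $h_i$ on $K_{W_i}+\Gamma_i$. The function $v_i=\log(\rho_i/\rho_{h_i})$ is continuous on $W_i$. In case (2) put $\varphi_i=u\circ\pi+v_i$. In case (1) let $\varphi_i$ be the function of Definition \ref{weight} on $W_i$, minus a constant chosen so that $\varphi_i\le v_i$. For each $i$ with $\varphi_i\not\equiv-\infty$ we get a standard presentation $(W_i,\Gamma_i,h_i,\varphi_i)$ of a weighted field $\cF_i$. Its density is at most $\rho_i$.

\setcounter{step}{0}
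\begin{step}
We choose a finite set of weighted fields and a bound on each of them.
\end{step}

Choose a representative $\cG$ of each isomorphism class of weighted fields, with a minimal presentation $(W_\cG,\Gamma_\cG,h_\cG,\varphi_\cG)$ of density $\mu_\cG$. Let $\cT$ be the smallest set of representatives that contains those of the $\cF_i$ and that contains, together with $\cF$, the representatives of the residues $\cF_E$ along the essential components $E$ of $S_\cF$. This set is finite, since taking a residue lowers the dimension.

An \emph{occurrence} of $\cG\in\cT$ is one of these $W_i$, or one of these components $E$, whose weighted field is isomorphic to $\cG$. For each occurrence $o$ we fix such an isomorphism. By Lemma \ref{compare}(2), it then gives a standard presentation $(W_o,\Gamma_o,h_o,\varphi_o)$ of $\cG$, with density $\mu_o$.

By descending induction on the dimension, we choose invariant Fubini--Study densities $\chi_\cG$ for $\cG\in\cT$ such that
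\begin{equation}\label{ceiling}
\mu_\cG\le\chi_\cG\le e^\epsilon\rho_o\quad\text{for every occurrence $o$ of $\cG$}.
\end{equation}
Here $\rho_o=\rho_i$ if $o$ is $W_i$. If $o$ is a component $E$ of $S_\cF$, then $\chi_\cF=\max|\sigma_j|^{1/l}$ has already been chosen, and $\rho_o=\max|\Res_E\sigma_j|^{1/l}$. In both cases $\rho_o$ is the density of a continuous metric on $K_{W_o}+\Gamma_o$, and $\mu_o\le\rho_o$ by (P1). In the exact mode, Lemma \ref{approx} gives $\chi_\cG$. In the coarse mode, a small multiple of any invariant Fubini--Study density satisfies the right inequality, by Lemma \ref{compare}(1). We then subtract a constant from $\varphi_\cG$ to get the left one. This does not change $\cT$.

Finally choose $C_0\ge0$ that serves as the constant of Lemma \ref{max} for all members of $\cT$, and such that
$$\mu_o\le e^{C_0}\mu_\cG,\qquad u\circ\pi+v_i\le\varphi_i+C_0$$
for all occurrences $o$ of all $\cG\in\cT$ and for all $i$. In the exact mode we take $C_0=0$.

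\begin{step}\label{moves}
We show how to move a point and how to raise the level of a system.
\end{step}

Let $o$ be an occurrence of $\cG$, and let $w_o\in W_o$ satisfy $\varphi_o(w_o)>-\infty$. Lift $w_o$ to a common resolution, and let $w$ be the image of the lift in $W_\cG$. On this resolution $\ell=\log(\rho_{h_\cG}/\rho_{h_o})$ is quasi-psh, by Lemma \ref{compare}(1). By (P1) we have $\varphi_o\le\varphi_\cG+\ell+C_0$ everywhere. So $\varphi_\cG$ and $\ell$ are finite at the lift. By \eqref{change}, every $t\in R_m(\cG)$ satisfies
\begin{equation}\label{transfer}
\big(\lambda_{h_o}(t)-\varphi_o\big)(w_o)\ge\big(\lambda_{h_\cG}(t)-\varphi_\cG\big)(w)-C_0.
\end{equation}

Call an admissible system $s$ of degree $m$ \emph{small} if $|s_\cG|^{1/m}\le\chi_\cG$ for all $\cG\in\cT$ on which it is defined. If $s$ is small and has level $d-1<n$, then for some $k$ the system $e^{-2\epsilon km}s^k$ extends to a small system of level $d$. To see this, extend $s$ by Theorem \ref{extend}. For $\cF\in\cT$ of dimension $d$, inequality \eqref{ceiling} gives $|s_\cF|^{1/m}/\chi_\cF\le e^\epsilon$ on $S_\cF$. By Lemma \ref{estimate}, for one $k$ that works for all these $\cF$, we can replace $s_\cF^k$ by an invariant form $t'$ with the same restriction to $S_\cF$ and with $|t'|^{1/km}\le e^{2\epsilon}\chi_\cF$. No residue changes, by \eqref{cusp}. We make the same replacement throughout the isomorphism class of $\cF$, and multiply the whole system by $e^{-2\epsilon km}$.

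\begin{step}\label{peak}
Let $\cF\in\cT$ have dimension $d$, and let $w\in W_\cF$ satisfy $\varphi_\cF(w)>-\infty$. Then there is a small system $s$ of level $d$ with
$$\big(\lambda_{h_\cF}(s_\cF)-\varphi_\cF\big)(w)\ge-\epsilon-2d(C_0+\epsilon).$$
\end{step}

We use induction on $d$. Suppose first that $f(w)\notin f(S_\cF)$; this includes the case $d=0$. Lemma \ref{group} gives an invariant form $t$, of sufficiently divisible degree $m$, that vanishes on $S_\cF$ but not at $w$. Scale it so that $|t|^{1/m}\le\chi_\cF$. Write $\chi_\cF=\max|\sigma_j|^{1/l}$ with $m_0\mid l$, and let $\sigma$ be one of the $\sigma_j$ of largest norm at $w$. By \eqref{ceiling} and (P1),
$$\lim_{k\to\infty}\lambda_{h_\cF}(t\sigma^k)(w)=\lambda_{h_\cF}(\sigma)(w)\ge\varphi_\cF(w).$$
For large $k$, assign $t\sigma^k$ to the class of $\cF$, and zero to all other classes of dimension at most $d$. This system is admissible by \eqref{cusp}. It is small and satisfies the required inequality.

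Suppose next that $f(w)=f(w_o)$ for a point $w_o$ of a component of $S_\cF$. By Lemma \ref{max}, $\varphi_\cF(w)\le\varphi_\cF(w_o)+C_0$. So this component is essential, and it is an occurrence $o$ of some $\cG\in\cT$. By induction and \eqref{transfer}, there is a small system $s'$ of level $d-1$ with
$$\big(\lambda_{h_o}(s'_\cG)-\varphi_o\big)(w_o)\ge-\epsilon-2(d-1)(C_0+\epsilon)-C_0.$$
Let $s$ be the small system of level $d$ obtained from $s'$ in Step \ref{moves}. Then
$$\lambda_{h_\cF}(s_\cF)(w)=\lambda_{h_\cF}(s_\cF)(w_o)=\lambda_{h_o}(s'_\cG)(w_o)-2\epsilon,$$
and the required inequality follows.

\begin{step}
We descend to $X$.
\end{step}

Let $s$ be an admissible system of level $n$ and degree $m$. Passing to a power, we may assume that $m(K_X+\Delta)$ is Cartier. Put $s_i=s_{\cF_i}$ if $\varphi_i\not\equiv-\infty$, and $s_i=0$ otherwise. By Lemma \ref{compare}(1), $s_i\in R_m(\bar X_i,\Theta_i)$. Let $\tau$ be the involution of the normalized conductor that exchanges the two branches of $X$. Since $m$ is even, the $s_i$ come from a section of $m(K_X+\Delta)$ if and only if their residues along the conductor are $\tau$-invariant (\cite[Proposition 5.8]{Ko3}).

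Let $E$ and $\tau(E)$, possibly equal, be the divisors over a component of the double locus of $X$. If $u\equiv-\infty$ on this component, both residues are zero. Otherwise both divisors are essential. Let $\omega$ generate $m(K_X+\Delta)$ at the generic point of the component. On either divisor the density of the residue is
$$e^{u}\,|\omega|_h^{-1/m}\,|\Res\omega|^{1/m},$$
up to a bounded factor in the coarse mode. Here $u$ and $|\omega|_h$ are functions on $X$, and $\Res\omega$ is $\tau$-invariant. So $\tau$ is an isomorphism of the two weighted fields, and the residues of the $s_i$ match by admissibility. Thus $s$ defines a section $s_X\in H^0(X,m(K_X+\Delta))$. If $s$ is small, then $\frac1m\log|s_X|_h\le\epsilon$ on $X$ by \eqref{ceiling}.

Now let $u(x)>-\infty$, and choose $w\in W_i$ over $x$. Step \ref{peak} and \eqref{transfer} give a small system $s$ of level $n$ such that
\begin{align*}
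\tfrac1m\log|s_X(x)|_h&=\lambda_{h_i}(s_i)(w)-v_i(w)\\
&\ge\varphi_i(w)-v_i(w)-(2n+1)(C_0+\epsilon).
\end{align*}
As $\varphi_i(w)-v_i(w)\ge u(x)-C_0$, we conclude that
$$V_h(x)\ge u(x)-(2n+2)(C_0+\epsilon).$$
The constant $C_0$ does not depend on $x$, which proves (1). In the exact mode $C_0=0$ and $\epsilon$ is arbitrary, so $u\le V_h$. The last assertion of (2) follows because each $\frac1m\log|s|_h$ is an exact weight.
\end{proof}

\section{Applications}\label{appl}

We first deduce the description of the stable base locus.

\begin{proof}[Proof of Theorem \ref{baselocus}]
Suppose that a section $s$ of $m(K_X+\Delta)$ does not vanish at $x$. Then (b) holds with the metric defined by $s$, and (c) holds with the base ideal of $|m(K_X+\Delta)|$ and $c=1/m$. Each of (b) and (c) implies (d), by (W2) and (W3). Finally, (d) implies (a) by Theorem \ref{main}(1).
\end{proof}

Next we compare dimensions. Let $Y\subset X$ be an irreducible closed subset, for example a component. Let $\kappa_Y(L)$ be the largest dimension of the image of $Y$ under the maps defined by the spaces $H^0(X,mL)$. We put $\kappa_Y(L)=-\infty$ if $Y\subset\bB(L)$.

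Consider the data $(\pi,N,\theta,\varphi)$ of all weights for $L$, together with all morphisms $g:Y'\to W$ from smooth projective varieties such that $\pi(g(Y'))=Y$ and $\varphi\circ g\not\equiv-\infty$. Let $\nu_Y(L)$ be the largest numerical dimension of the nef divisors $g^*N$. Let $\nu^{\mathrm{an}}_Y(L)$ be the largest rank that the absolutely continuous part of a current $g^*(\theta+dd^c\varphi)$ attains on a set of positive measure. Both are $-\infty$ if there are no such data. They depend only on the numerical class of $L$. By (W2) and (W3), both are at least $\kappa_Y(L)$.

\begin{thm}\label{kappanu}
Let $(X,\Delta)$ be a proper slc pair. For every irreducible closed subset $Y\subset X$,
$$\kappa_Y(K_X+\Delta)=\nu_Y(K_X+\Delta)=\nu_Y^{\mathrm{an}}(K_X+\Delta).$$
\end{thm}

\begin{proof}
Put $L=K_X+\Delta$. Take data as above, and write $T=g^*(\theta+dd^c\varphi)$. By Theorem \ref{baselocus}, $k=\kappa_Y(L)$ is non-negative. We must bound the numerical dimension of $g^*N$ and the rank of $T$ by $k$. We may assume $k<\dim Y'$.

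Choose $l$ such that $|lL|$ maps $Y$ to a variety of dimension $k$. After blowing up $Y'$, the base ideal of $|lL|$ pulls back to $\OO_{Y'}(-lE)$ for an effective $\Q$-divisor $E$. Let $\Phi:Y'\to P$ be the Stein factorization of the resulting morphism. Take $\sigma\in H^0(X,lL)$ that is non-zero on $Y$. There is a smooth dense open $U\subset P$ over which $\Phi$ is smooth, $E$ contains no fibre, and the divisor of $\sigma$ is $lE$.

For any $s\in H^0(X,mL)$, the function $s^l/\sigma^m$ on $Y'$ is algebraic over $\C(P)$, by the maximality of $k$. So it lies in $\C(P)$. It is therefore constant on $Q\setminus E$ for every fibre $Q$ over $U$. It follows that $V_h-\frac1l\log|\sigma|_h$ is a finite constant on $Q\setminus E$. By Theorem \ref{main}(1),
$$\varphi\circ g\le\tfrac1l\log|\sigma|_h+C_Q\quad\text{on }Q\setminus E.$$
For almost every $Q$ the left side is not identically $-\infty$. Then $T|_Q-[E|_Q]$ is a positive current, by (P2). Its class is $-g^*N|_Q$. Since $N$ is nef, we get $g^*N|_Q\equiv0$ and $T|_Q=[E|_Q]$.

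The first equality bounds the numerical dimension of $g^*N$ by $\dim P=k$, by easy addition (\cite[Chapter V]{N}). The second one and Fubini's theorem show that the coefficients of $T$ in the directions of the fibres vanish on $\Phi^{-1}(U)\setminus E$. The absolutely continuous part of $T$ is semi-positive, so its rank is at most $k$ almost everywhere.
\end{proof}

The next statement extends \cite{CKP}, and Fukuda's semi-ampleness theorem (\cite{Fk}; see also \cite{FG}), to slc pairs.

\begin{cor}\label{ckp}
Let $(X,\Delta)$ be a proper slc pair, and let $L$ be a $\Q$-line bundle such that $K_X+\Delta-L$ is nef, for instance $L\equiv K_X+\Delta$. Then $\bB(K_X+\Delta)\subset\bB(L)$, and $\kappa_Y(K_X+\Delta)\ge\kappa_Y(L)$ for every irreducible closed subset $Y\subset X$.
\end{cor}

\begin{proof}
Apply Theorems \ref{baselocus} and \ref{kappanu} to the weights in (W2).
\end{proof}

Asymptotic orders of vanishing have a numerical description as well.

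\begin{cor}
Let $(X,\Delta)$ be a proper slc pair and $\gamma:(\C,0)\to X$ a holomorphic germ. Then
$$\inf_{m,s}\frac{\ord_0\gamma^*s}{m}=\inf_u\ \liminf_{z\to0}\frac{u(\gamma(z))}{\log|z|},$$
where $s$ runs over the sections of the Cartier multiples $m(K_X+\Delta)$ and $u$ runs over the weights for $K_X+\Delta$.
\end{cor}

\begin{proof}
The weights $\frac1m\log|s|_h$ give the inequality $\ge$. Let $c\ge0$ be a real number not exceeding the left side. The Schwarz lemma gives $V_h(\gamma(z))\le c\log|z|+C$ near $0$. By Theorem \ref{main}(1), every weight satisfies a bound of the same form.
\end{proof}

Finally, we show that ample perturbations cannot replace weights in Theorems \ref{baselocus} and \ref{kappanu}. The example is in the spirit of \cite{Ko2}.

\begin{ex}\label{example}
Let $\bar X$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(x,z)$, at the points $(0,1)$ and $(\infty,1)$. Let $E_0,E_\infty$ be the exceptional curves. Let $D_0,D_\infty$ be the strict transforms of $x=0,\infty$, and $F_0,F_\infty$ those of $z=0,\infty$. If $\Theta$ is the sum of these six curves, then
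$$K_{\bar X}+\Theta\sim E_0+E_\infty.$$
So $R_m(\bar X,\Theta)$ is spanned by $(\frac{dx}x\wedge\frac{dz}z)^m$.

Each of $D_0$ and $D_\infty$ meets the rest of $\Theta$ at $z=0,1,\infty$. Glue $D_0$ to $D_\infty$ by $z\mapsto1-z$, and let $\Delta$ be the image of the other four curves. The result is an irreducible normal crossing pair $(X,\Delta)$, which is slc. It is projective, since an ample line bundle with equal degrees on $D_0$ and $D_\infty$ descends to $X$.

The gluing carries $(dz/z)^m$ to $(dz/(z-1))^m$, so the residues never match. Hence $H^0(X,m(K_X+\Delta))=0$ for all $m>0$. On the other hand, take an ample divisor $A$ on $X$ whose pull-back has a non-zero section vanishing on $D_0+D_\infty$. Its product with the generator of $R_m(\bar X,\Theta)$ descends, so
$$H^0(X,m(K_X+\Delta)+A)\neq0\quad\text{for all }m>0.$$
Thus $K_X+\Delta$ is a limit of effective classes and has $\kappa_\sigma\ge0$, although $\kappa=-\infty$. By Theorem \ref{baselocus}, its only weight is the constant $-\infty$.
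\end{ex}

\begin{thebibliography}{BCHM}

\bibitem[A]{A} F. Ambro, The moduli $b$-divisor of an lc-trivial fibration, Compos. Math. 141 (2005), 385--403.

\bibitem[AK]{AK} F. Ambro and J. Koll\'ar, Minimal models of semi-log-canonical pairs, arXiv:1709.03540.

\bibitem[B1]{B1} C. Birkar, Existence of log canonical flips and a special LMMP, Publ. Math. IH\'ES 115 (2012), 325--368.

\bibitem[B2]{B2} C. Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. 190 (2019), 345--463.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Bo]{Bo} J.-B. Bost, Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems, in \textit{Geometric aspects of Dwork theory}, de Gruyter, 2004, 371--418.

\bibitem[CKP]{CKP} F. Campana, V. Koziarz and M. P\u aun, Numerical character of the effectivity of adjoint line bundles, Ann. Inst. Fourier 62 (2012), 107--119.

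\bibitem[CGZ]{CGZ} D. Coman, V. Guedj and A. Zeriahi, Extension of plurisubharmonic functions with growth control, J. Reine Angew. Math. 676 (2013), 33--49.

\bibitem[D]{D} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[Fj1]{Fj1} O. Fujino, Abundance theorem for semi log canonical threefolds, Duke Math. J. 102 (2000), 513--532.

\bibitem[Fj2]{Fj2} O. Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. 1 (2014), 194--228.

\bibitem[FG]{FG} O. Fujino and Y. Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. 150 (2014), 593--620.

\bibitem[Fk]{Fk} S. Fukuda, An elementary semi-ampleness result for log canonical divisors, arXiv:1003.1388.

\bibitem[FKL]{FKL} M. Fulger, J. Koll\'ar and B. Lehmann, Volume and Hilbert function of $\R$-divisors, Michigan Math. J. 65 (2016), 371--387.

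\bibitem[G]{G} Y. Gongyo, Abundance theorem for numerically trivial log canonical divisors of semi-log canonical pairs, J. Algebraic Geom. 22 (2013), 549--564.

\bibitem[HMX]{HMX} C. D. Hacon, J. McKernan and C. Xu, ACC for log canonical thresholds, Ann. of Math. 180 (2014), 523--571.

\bibitem[HX]{HX} C. D. Hacon and C. Xu, On finiteness of B-representations and semi-log canonical abundance, in \textit{Minimal models and extremal rays (Kyoto, 2011)}, Adv. Stud. Pure Math. 70, 2016.

\bibitem[HJL]{HJL} Z. Hu, Y. Ji and K. Liu, Log abundance via pluricanonical nonvanishing, preprint, arXiv:2612.25116.

\bibitem[HLS]{HLS} Z. Hu, K. Liu and Y. Shen, Uniform indices and effective Iitaka fibrations, preprint, arXiv:2612.25064.

\bibitem[Ka]{Ka} Y. Kawamata, On the abundance theorem in the case of numerical Kodaira dimension zero, Amer. J. Math. 135 (2013), 115--124.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \textit{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

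\bibitem[Ko2]{Ko2} J. Koll\'ar, Two examples of surfaces with normal crossing singularities, Sci. China Math. 54 (2011), 1707--1712.

\bibitem[Ko3]{Ko3} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[N]{N} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[O1]{O1} OpenAI, Log abundance in characteristic zero, preprint, 24 September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Uniform indices for semi-log-canonical log Calabi--Yau pairs, preprint, 5 October 2026, github.com/openai/math.

\bibitem[Z]{Z} S. Zhang, Positive line bundles on arithmetic varieties, J. Amer. Math. Soc. 8 (1995), 187--221.

\end{thebibliography}
\end{document}
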